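\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{open}{Open Question}[section]
\renewcommand{\S}{\mathcal{S}}
\newcommand{\Dist}{\operatorname{Dist}}

\title{A tight analysis of approximate equilibria\\ in weighted network design games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Network design games need not have pure Nash equilibria when players share arc prices in proportion to their weights. Chen and Roughgarden showed in 2006 that the approximation factor needed to restore existence lies between $\Omega(\log\omega/\log\log\omega)$ and $O(\log\omega)$, where $\omega$ is the ratio of the largest to the smallest weight. We close this gap, determine the leading constant, and show that the number $n$ of players plays the same role as $\omega$. The worst-case factor is
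\[
(1+o(1))\,\frac{\ln m}{\ln\ln m},\qquad m=\min\{n,\omega\}.
\]
For the upper bound, we put a metric on the games with a given combinatorial structure, as Wu and M\"ohring do for non-atomic games, and reach a nearby potential game by changing weights and cost functions. The lower bound holds on directed networks. We also apply the metric to $n$-player weighted congestion games with arbitrary non-decreasing costs. There the exact factor is the positive root $\Phi_{n-1}\sim n/\ln n$ of $(x+1)^{n-1}=x^n$. This improves the bound $n$ of Christodoulou et al.\ and matches their lower bound.
\end{abstract}

\section{Introduction}

The \emph{network design game} of Anshelevich et al.\ \cite{ADK} is a basic model of selfish network formation. Every player connects an origin to a destination, and the price of an arc is divided among its users. With equal shares, the game has a potential function and hence a pure Nash equilibrium (PNE).

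Less is known when the players have \emph{weights} and pay in proportion to them, although users of a network rarely send equal amounts of traffic. A PNE may then fail to exist. One therefore asks for an \emph{$\alpha$-PNE}, a state in which nobody can reduce her cost by a factor larger than $\alpha$. How large must $\alpha$ be for such a state to exist in every game?

Chen and Roughgarden \cite{CR} gave the first answer, in terms of the ratio $\omega$ of the largest to the smallest weight. They proved that $\alpha=O(\log\omega)$ suffices, and they constructed directed networks that need $\alpha=\Omega(\log\omega/\log\log\omega)$.

Giannakopoulos and Po\c{c}as \cite{GP} improved the parameters of the positive result with a new approximate potential. Their factor is still of order $\log\omega$.

Christodoulou et al.\ \cite{CGGPW} studied the dependence on the number $n$ of players, for weighted congestion games with non-decreasing costs. They obtained the upper bound $n$ and a lower bound of order $n/\ln n$.

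So the order of the optimal factor has remained open in both models. For network design, the bounds of \cite{CR,GP} also grow without limit with the weights, even when there are few players.

\subsection{Our contribution}

We close both gaps. Our metric formulation resembles that of Wu and M\"ohring \cite{WM}, who studied the price of anarchy in non-atomic games. They fix the combinatorial structure and regard the demands and cost functions as a point of a metric space. An equilibrium at one point is then an approximate equilibrium at nearby points. We use a similar transfer to prove existence, by searching near a given game for one that has an exact potential.

To this end we define a multiplicative metric that ignores the unit in which each player measures her cost. The logarithm of the best approximation factor is $1$-Lipschitz in this metric, see Theorem~\ref{thm:sens}.

We then construct two nearby potential games. The first changes only the cost functions, and its distance is controlled by $\omega$. The second changes the weights and the cost functions together, and its distance is controlled by $n$. They show that every weighted network design game has an $\alpha$-PNE for
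\[
\alpha=\frac1\theta+m^{\theta},\qquad m=\min\{n,\omega\},\quad 0<\theta<1,
\]
see Lemmas~\ref{lem:omega} and~\ref{lem:n}. The best choice of $\theta$ gives $(1+o(1))\ln m/\ln\ln m$. To our knowledge, this is also the first bound that is logarithmic in $n$ or better for arbitrary weights.

Next we construct directed networks that match this bound, including its leading constant, for all large $n$ and $\omega$. Together these results give our main result, Theorem~\ref{thm:main}.

Finally, we turn to $n$-player weighted congestion games with non-decreasing costs. Each of them lies within distance $\ln\Phi_{n-1}$ of a potential game. Hence the lower bound $\Phi_{n-1}$ of \cite{CGGPW} is exact for every $n\ge2$, see Theorem~\ref{thm:general}.

\subsection{Related work}

\subsubsection{Early development}

Rosenthal \cite{Ros} proved that unweighted congestion games have a PNE, and Monderer and Shapley \cite{MS} developed his argument into the theory of potential games. Harks and Klimm \cite{HK} characterized the continuous cost functions that guarantee a PNE in weighted games. For network design, Kollias and Roughgarden \cite{KR} restored existence by changing the sharing rule. We keep the proportional rule.

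\subsubsection{Approximate equilibria in weighted games}

The existence results in \cite{CR,HKS,CF,GP} use \emph{approximate potentials}, whose increments estimate the costs of the players up to a bounded factor. Our upper bounds are of this kind too, and Theorem~\ref{thm:sens}b) is a metric form of the potential lemma in \cite{GP}. What is new is the choice of the potentials and of the multipliers that convert each player's cost into potential.

Our lower bound borrows three ideas. As in \cite{CR}, players choose between two routes, and influence runs from heavy to light players and back. As in \cite{CGGPW}, the price charged to a player is a fixed fraction of the sum of earlier prices. The harmonic prices go back to \cite{ADK}.

\subsubsection{Sensitivity analysis of games}

Englert et al.\ \cite{EFO} bounded the effect of demand changes on Wardrop equilibria. Wu and M\"ohring \cite{WM} allowed demands and cost functions to change simultaneously. Their metric is additive and their games are non-atomic, so we use none of their theorems. Candogan et al.\ \cite{COP} studied finite games through their additive distance from potential games. Our metric is a version of Hilbert's projective metric.

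\subsection{Outline of the paper}

Section~\ref{sec:model} describes the games, and Section~\ref{sec:metric} introduces the metric. Section~\ref{sec:main} proves the tight bound for network design. Section~\ref{sec:app} treats non-decreasing costs, and Section~\ref{sec:sum} concludes.

\section{Model and preliminaries}\label{sec:model}

\subsection{The model}

A \emph{weighted congestion game} $\Gamma$ has the components G1--G3.
\begin{itemize}
\item[\textbf{G1}] $N=\{1,\dots,n\}$ is the set of players. Player $i$ has a weight $w_i>0$. For any vector $v$ indexed by $N$ and any $U\subseteq N$, we write $v(U)=\sum_{i\in U}v_i$.
\item[\textbf{G2}] $A$ is a finite set of arcs, or resources. Player $i$ has a non-empty set $\S_i\subseteq2^A$ of strategies.
\item[\textbf{G3}] Arc $a$ has a cost function $\tau_a:(0,\infty)\to[0,\infty)$, which gives the cost per unit of weight.
\end{itemize}
The triple $(N,A,(\S_i)_{i\in N})$ is the \emph{combinatorial structure} of $\Gamma$. In a profile $s=(s_i)_{i\in N}$, arc $a$ has the users $U_a(s)=\{i:a\in s_i\}$ and the \emph{load} $w(U_a(s))$. Player $i$ pays
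\begin{equation}\label{eq:cost}
C_i(s)=\sum_{a\in s_i}\chi_{a,i}(U_a(s)),
\end{equation}
where $\chi_{a,i}(U)=w_i\,\tau_a(w(U))$ is her \emph{share} on $a$.

We call $\Gamma$ a \emph{cost sharing game} if $\tau_a(x)=c_a/x$ for \emph{prices} $c_a\ge0$. It is a \emph{network design game} if, in addition, $A$ is the arc set of a directed graph and $\S_i$ consists of all simple paths from the origin of $i$ to her destination. The \emph{weight ratio} is $\max_iw_i/\min_iw_i$. Scaling all weights does not change the shares of a cost sharing game, so we may assume there that $\min_iw_i=1$.

\subsection{Approximate equilibria}

Let $\alpha\ge1$. A move of player $i$ from $s_i$ to $s_i'$ is \emph{$\alpha$-improving} if $C_i(s)>\alpha\,C_i(s_i',s_{-i})$. A profile without such a move is an \emph{$\alpha$-PNE}. Let $\alpha(\Gamma)$ be the least $\alpha\ge 1$ for which $\Gamma$ has an $\alpha$-PNE, or $\infty$ if there is none. We want to determine
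\[
\alpha^*(n,\omega):=\sup\alpha(\Gamma),
\]
where the supremum is over all network design games with at most $n$ players and weight ratio at most $\omega$.

\subsection{Potential functions}

A \emph{generalized game} is given by arbitrary shares $\chi_{a,i}(U)\ge0$ for $a\in A$ and $i\in U\subseteq N$, with costs as in \eqref{eq:cost}. The notions above apply to it without change. We call it a \emph{potential game} if there are set functions $\phi_a$ with
\begin{equation}\label{eq:pot}
\chi_{a,i}(U)=\phi_a(U)-\phi_a(U\setminus\{i\}).
\end{equation}
Every non-decreasing choice of the $\phi_a$ defines such a game. Its \emph{potential} is $\Pi(s)=\sum_a\phi_a(U_a(s))$. The difference
\[
\Pi(s)-C_i(s)=\sum_{a\in A}\phi_a(U_a(s)\setminus\{i\})
\]
does not depend on $s_i$. Hence every $1$-improving move strictly decreases $\Pi$.

\section{The metric space of all games with the same combinatorial structure}\label{sec:metric}

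\subsection{The game space and the metric}

Fix a combinatorial structure, and let $\Gamma$ and $\Gamma'$ be generalized games on it with shares $\chi$ and $\chi'$. They are \emph{$\beta$-close}, for $\beta\ge1$, if there are \emph{multipliers} $\lambda_i>0$ such that
\begin{equation}\label{eq:close}
\lambda_i\,\chi_{a,i}(U)\le\chi'_{a,i}(U)\le\beta\,\lambda_i\,\chi_{a,i}(U)\qquad\forall a\in A\ \ \forall i\in U\subseteq N.
\end{equation}
There are finitely many shares, so there is a least such $\beta$ if there is one at all. Let $\Dist(\Gamma,\Gamma')$ be its logarithm, or $\infty$ if no $\beta$ exists. Two games are \emph{equivalent} if they differ only by a positive factor for each player.

\begin{lemma}\label{lem:metric}
$\Dist$ is a metric with values in $[0,\infty]$ on the equivalence classes of generalized games.
\end{lemma}

\begin{proof}
Two games are $1$-close exactly when they are equivalent. If \eqref{eq:close} holds, then it also holds with the games exchanged and the multipliers $1/(\beta\lambda_i)$. This gives symmetry. Composing two instances of \eqref{eq:close} multiplies the factors $\beta$, which gives the triangle inequality.
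\end{proof}

\subsection{The approximation factor is Lipschitz continuous}

Theorem~\ref{thm:sens} carries equilibria from one point of the space to another. In particular, $\ln\alpha(\cdot)$ is $1$-Lipschitz wherever it is finite.

\begin{theorem}\label{thm:sens}
Let $\Dist(\Gamma,\Gamma')\le\ln\beta$.
\begin{itemize}
\item[a)] Every $\alpha\beta$-improving move in $\Gamma$ is $\alpha$-improving in $\Gamma'$. Hence $\alpha(\Gamma)\le\beta\,\alpha(\Gamma')$.
\item[b)] If $\Gamma'$ is a potential game, then every minimizer of its potential is a $\beta$-PNE of $\Gamma$, and every sequence of $\beta$-improving moves in $\Gamma$ is finite.
\end{itemize}
\end{theorem}

\begin{proof}
Summing \eqref{eq:close} over a strategy gives $\lambda_iC_i\le C_i'\le\beta\lambda_iC_i$. If player $i$ makes an $\alpha\beta$-improving move from $s$ to $s'$ in $\Gamma$, then
\[
C_i'(s)\ge\lambda_iC_i(s)>\alpha\beta\lambda_iC_i(s')\ge\alpha\,C_i'(s').
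\]
This proves a). Taking $\alpha=1$ shows that every $\beta$-improving move in $\Gamma$ decreases the potential of $\Gamma'$, which proves b).
\end{proof}

\section{The approximation factor of weighted network design games}\label{sec:main}

Theorem~\ref{thm:main} is our main result. Its two halves are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and are combined in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Let $m=\min\{n,\omega\}$.
\begin{itemize}
\item[a)] Let $0<\theta<1$ and $\beta=1/\theta+m^\theta$. Every cost sharing game with at most $n$ players and weight ratio at most $\omega$ has a $\beta$-PNE, and every sequence of $\beta$-improving moves in it is finite.
\item[b)] As $m\to\infty$,
\[
\alpha^*(n,\omega)=\frac{\ln m}{\ln\ln m}\left(1+O\!\left(\frac{\ln\ln\ln m}{\ln\ln m}\right)\right).
\]
\end{itemize}
\end{theorem}

Part a) allows arbitrary strategy sets, so it also covers undirected networks. For $m\ge3$, the choice $\theta=1/\ln m$ gives the simple bound $\ln m+e$.

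\subsection{Every cost sharing game is close to a potential game}\label{sec:upper}

The natural potential of an arc is the integral of its cost function, but the integral of $1/x$ diverges at $0$. We therefore move to a game whose cost functions grow more slowly near $0$, and integrate those.

Both constructions use the following facts. Let $F$ be continuous, increasing and concave on $[0,\infty)$, differentiable on $(0,\infty)$, and with $F(0)=0$. For $z\ge0$ and $v>0$, the increment $\Delta=F(z+v)-F(z)$ satisfies
\begin{equation}\label{eq:concave}
\Delta\ge vF'(z+v),\qquad \Delta\le F(v),\qquad \Delta\le vF'(z)\ \text{ if }z>0.
\end{equation}

\subsubsection{Changing the cost functions}

Lemma~\ref{lem:omega} keeps the weights and multiplies each cost function by $\min\{x,\omega\}^\theta$.

\begin{lemma}\label{lem:omega}
Let $0<\theta<1$. A cost sharing game with weights in $[1,\omega]$ is $(1/\theta+\omega^\theta)$-close to the potential game defined by
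\[
\phi_a(U)=c_aF(w(U)),\qquad F(x)=\int_0^x\frac{\min\{t,\omega\}^\theta}{t}\,dt.
\]
\end{lemma}

\begin{proof}
The integrand decreases, so $F$ is concave. Fix $i\in U$, and put $x=w(U)$, $z=x-w_i$ and $\Delta=F(x)-F(z)$. Since $w_i\le\min\{x,\omega\}$, the first inequality in \eqref{eq:concave} gives
\[
x\Delta\ge w_i\min\{x,\omega\}^\theta\ge w_i^{1+\theta}.
\]
For the upper bound we split $x\Delta=w_i\Delta+z\Delta$. The other two inequalities in \eqref{eq:concave}, together with $w_i\ge1$, give
\[
w_i\Delta\le w_iF(w_i)=\frac{w_i^{1+\theta}}{\theta},\qquad
z\Delta\le w_i\min\{z,\omega\}^\theta\le\omega^\theta w_i^{1+\theta}.
\]
The original share is $c_aw_i/x$ and the new share is $c_a\Delta$. So \eqref{eq:close} holds with $\lambda_i=w_i^\theta$ and $\beta=1/\theta+\omega^\theta$.
\end{proof}

\subsubsection{Changing the weights and the cost functions simultaneously}

The factor $\omega^\theta$ arises when a very light player joins a very heavy one. Lemma~\ref{lem:n} avoids it by replacing the load, which is the $\ell_1$-norm of the users' weights, by their $\ell_p$-norm. This amounts to using the weights $w_i^p$ and the cost functions $c_ay^{-1/p}$. The ratio of the two norms is bounded in terms of $n$ alone.

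\begin{lemma}\label{lem:n}
Let $0<\theta<1$, $p=1/(1-\theta)$ and $v_i=w_i^p$. A cost sharing game with at most $n$ players is $(1/\theta+n^\theta)$-close to the potential game defined by
\[
\phi_a(U)=c_aF(v(U)),\qquad F(y)=y^\theta/\theta.
\]
\end{lemma}

\begin{proof}
Note that $F'(y)=y^{-1/p}$. Fix $i\in U$, and put $x=w(U)$, $z=v(U\setminus\{i\})$ and $\Delta=F(z+v_i)-F(z)$. Since $v(U)^{1/p}\le w(U)$, the first inequality in \eqref{eq:concave} gives
\[
x\Delta\ge x\,v_i\,v(U)^{-1/p}\ge v_i.
\]
For the upper bound we split $x\Delta=w_i\Delta+(x-w_i)\Delta$. The first term satisfies
\[
w_i\Delta\le v_i^{1/p}F(v_i)=v_i/\theta.
\]
The second term vanishes if $z=0$. Otherwise H\"older's inequality gives $x-w_i\le n^\theta z^{1/p}$, and so
\[
(x-w_i)\Delta\le n^\theta z^{1/p}\,v_iF'(z)=n^\theta v_i.
\]
Thus \eqref{eq:close} holds with $\lambda_i=v_i/w_i$ and $\beta=1/\theta+n^\theta$.
\end{proof}

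\subsection{A matching lower bound on directed networks}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is a constant $C$ such that, for every sufficiently large integer $k$, some network design game has no $k$-PNE, while its number of players and its weight ratio are both at most $\exp\big(k(\ln k+C\ln\ln k)\big)$.
\end{theorem}

The game has two sides. A heavy \emph{leader} chooses a side. A sequence of ever lighter \emph{relays} follows her, because each can ride almost for free on the arcs bought by earlier ones. The total price of these arcs grows along the sequence. It eventually becomes large enough to make a crowd of \emph{small players} follow as well. The crowd then subsidizes the leader's other side, and so she wants to switch.

Two further devices keep the required growth down to a factor $k\,(\ln k)^{O(1)}$, which is what yields the leading constant $1$. Each arc that steers the crowd acts on $k$ small players of different weights. In addition, two immobile \emph{anchors} make it cheap for the first small players to join the leader's arcs.

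\subsubsection{The construction}

\paragraph{Parameters.} Let $k\ge8$ and put
\[
\delta=\frac1{\ln k},\qquad q=1-\delta,\qquad \kappa=\frac{\delta}{k+2},\qquad \epsilon=\frac\kappa k,\qquad g=\left\lceil\frac{\ln(1/\epsilon)}{\delta}\right\rceil .
\]
Then
\begin{equation}\label{eq:par}
q^g\le\epsilon,\qquad 8k\epsilon\le1,\qquad k(\kappa+\epsilon)<\delta.
\end{equation}
Let $\Sigma_h=\frac18(1+k\kappa)^h$, and let $R\ge1$ be the least integer with
\begin{equation}\label{eq:R}
\kappa\Sigma_R\ge8\,(1+\ln(10k)).
\end{equation}
Finally, put $M=2^kq^{-(R+2)(k+g)}$ and $J=\lceil8kM\rceil$.

\paragraph{The network.} An arc of price $0$ is called \emph{free}. A \emph{line} is a sequence of vertex-disjoint priced arcs, in which a free arc joins the head of each to the tail of the next. We start with three disjoint \emph{blocks}.
\begin{itemize}
\item $Z^0$ is one line. It has an arc $z_{t,r}$ of price $2^{-t}$ for all integers $0\le t<k$ and $0\le r<2^t$, in any order. Its total price is $k$.
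\item $Y^0$ is one line made of the groups $R,R-1,\dots,0$, in this order. Group $0$ is a single arc $y_0$ of price $1/8$. Group $h\ge1$ has $k$ arcs $y_{h,1},\dots,y_{h,k}$, each of price $\kappa\Sigma_{h-1}$. So the groups $0,\dots,h$ have total price $\Sigma_h$. We also add a free \emph{return arc} from the head of $y_0$ to the tail of every $y_{h,i}$.
\item $X^0$ consists of $k$ disjoint lines $X_1,\dots,X_k$. For $1\le j\le J$ there is an arc $x_j$ of price $8k/(M+j)$. Line $X_i$ contains the arcs $x_j$ with $j\equiv i\pmod k$, in increasing order of $j$.
\end{itemize}
Comparing a sum with an integral, and using $k\le M$ and \eqref{eq:R}, we see that each line $X_i$ has total price at most
\begin{equation}\label{eq:X}
8k\left(\frac1M+\frac1k\ln\frac{M+J}{M}\right)\le8\,(1+\ln(10k))\le\kappa\Sigma_R .
\end{equation}

The blocks $X^1,Y^1,Z^1$ are \emph{mirror images} of $X^0,Y^0,Z^0$, that is, copies with the same prices and all arcs reversed. A bar exchanges a vertex, arc or path with its mirror image. The blocks are joined by the following free \emph{links}:
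\begin{itemize}
\item[(L1)] from the last vertex of $Z^0$ to the tail of $y_0$;
\item[(L2)] from the last vertex of each $X_i$ to the first vertex of $Y^0$;
\item[(L3)] from the head of each $x_j$ to the tail of each $\bar z_{t,r}$.
\end{itemize}
With each link $(u,v)$ we also add its mirror image $(\bar v,\bar u)$. The links thus follow the pattern
\begin{equation}\label{eq:hex}
Z^0\to Y^0\leftarrow X^0\to Z^1\leftarrow Y^1\to X^1\leftarrow Z^0 .
\end{equation}

\paragraph{The players.} The table lists the mobile players, each with a path called her \emph{route $0$}. Her \emph{route $1$} is its mirror image. The indices range over $1\le i\le k$, $0\le t<k$ and $1\le j\le J$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Player & Weight & Route $0$\\
\hline
leader & $M$ & the line $Z^0$, then $y_0$\\
relay $(h,i)$, $1\le h\le R$ & $Mq^{h(k+g)-k+i}$ & groups $h-1,\dots,0$, a return arc, $y_{h,i}$\\
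relay $(R+1,i)$ & $Mq^{(R+1)(k+g)-k+i}$ & the line $X_i$, then the line $Y^0$\\
small player $(t,j)$ & $2^t$ & $x_j$, then $\bar z_{t,\,j\bmod 2^t}$\\
\hline
\end{tabular}
\end{center}
Each mobile player has a new origin, with free arcs to the first vertices of her two routes. She also has a new destination, with free arcs from their last vertices. For $b\in\{0,1\}$ we add an anchor of weight $M$. Its new origin and destination are attached in the same way to the two ends of the line $Z^b$.

We call $h$ the \emph{round} of relay $(h,i)$, and assign round $0$ to the leader. The weights have three properties, the last two by \eqref{eq:par}.
\begin{itemize}
\item[(W1)] The relays have distinct weights of the form $Mq^\ell$ with integers $\ell\ge 1$. Hence the relays of weight at most $w$ have total weight at most $w/\delta$.
\item[(W2)] The weight of a relay is at most $\epsilon$ times that of any player of an earlier round.
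\item[(W3)] Every relay has weight at least $2^k/\epsilon$.
\end{itemize}

\subsubsection{The paths of the players}

A player may have paths other than her two routes. Lemma~\ref{lem:paths} shows that each of them only adds arcs to one of the routes.

\begin{lemma}\label{lem:paths}
Every path of a mobile player has a \emph{type} $b\in\{0,1\}$ with the following properties.
\begin{itemize}
\item[a)] It meets only blocks that her route $b$ meets, and it contains all priced arcs of that route.
\item[b)] If she is the small player $(t,j)$ and the path contains a copy of $x_{j'}$, then $j'\ge j$.
\end{itemize}
Each anchor has exactly one path, which runs through its line $Z^b$.
\end{lemma}

\begin{proof}
No path passes through an origin or a destination, so we ignore the arcs at these vertices. By \eqref{eq:hex}, the links at a block are either all outgoing or all incoming. A path therefore uses at most one link. This proves the claim on the anchors.

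Let route $0$ lead from $u$ to $v$, so that route $1$ leads from $\bar v$ to $\bar u$. No link joins a block to its mirror image. Hence there is no path from $u$ to $\bar u$ and none from $\bar v$ to $v$. So every path of the player either leads from $u$ to $v$, and has type $0$, or is the mirror image of such a path, and has type $1$. It suffices to consider type $0$. Such a path meets only the blocks of $u$ and $v$.

The leader can pass from $Z^0$ to $Y^0$ only by (L1). So she traverses all of $Z^0$ and then $y_0$.

For a relay $(h,i)$ with $h\le R$, the vertex $v$ precedes $u$ on the line $Y^0$. She must use a return arc, and so traverses the groups $h-1,\dots,0$. Her last arc is $y_{h,i}$, the only arc entering $v$.

Relay $(R+1,i)$ can enter $Y^0$ only by (L2). She therefore traverses all of $X_i$ and then the whole line $Y^0$.

The small player $(t,j)$ starts with $x_j$, the only arc leaving $u$. She ends with $\bar z_{t,\,j\bmod2^t}$, the only arc entering $v$. Property b) holds because the indices increase along the lines of $X^0$.
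\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:lower}}

Suppose that $s$ is a $k$-PNE, and let $b$ be the type of the leader's path. We derive a contradiction in three steps, using Lemma~\ref{lem:paths} throughout.

\emph{Step 1: all relays have type $b$.} Otherwise, consider the heaviest relay of type $1-b$. Let $h$ be her round and $w$ her weight. Her path contains the groups $0,\dots,h-1$ of $Y^{1-b}$, of total price $\Sigma_{h-1}$. Only relays of type $1-b$ use this block. By (W1), its arcs have load at most $w/\delta$. So she pays at least $\delta\Sigma_{h-1}$.

Let her switch to route $b$. All players of earlier rounds have type $b$, so every priced arc of the groups $0,\dots,h-1$ of $Y^b$ is used by one of them. By (W2), she pays at most $\epsilon\Sigma_{h-1}$ on these arcs. The rest of her route has price at most $\kappa\Sigma_{h-1}$. This holds by definition if $h\le R$, and by \eqref{eq:X} if $h=R+1$. Her new cost is thus at most $(\kappa+\epsilon)\Sigma_{h-1}$. The move is $k$-improving by \eqref{eq:par}, a contradiction.

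\emph{Step 2: all small players have type $b$.} Otherwise, choose a small player $(t,j)$ of type $1-b$, first with $j$ minimal and then with $t$ maximal. She uses the copy of $x_j$ in $X^{1-b}$. By Step~1, all users of this arc are small players of type $1-b$. By Lemma~\ref{lem:paths}b) and our choice, they have the form $(t',j)$ with $t'\le t$. The load is therefore less than $2^{t+1}$, and she pays more than $4k/(M+j)$.

Let her switch to route $b$, which has two priced arcs. The copy of $x_j$ in $X^b$ is used by a relay of round $R+1$. By (W3) and \eqref{eq:par}, she pays there at most
\[
\epsilon\cdot\frac{8k}{M+j}\le\frac1{M+j}.
\]
The copy of $z_{t,\,j\bmod2^t}$ in $Z^{1-b}$ is used by an anchor. After the switch it is also used by all small players $(t,j')$ with $j'\le j$ and $j'\equiv j\pmod{2^t}$. Its load is then at least $M+2^t\lceil j/2^t\rceil\ge M+j$, and she pays there at most
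\[
2^{-t}\cdot\frac{2^t}{M+j}=\frac1{M+j}.
\]
Her new cost is at most $2/(M+j)$. So the move is $k$-improving, a contradiction.

\emph{Step 3: the leader can improve.} By Step~2, no small player uses $Z^b$, and relays never do. The leader shares this line with one anchor only, and so pays at least $k/2$. On the other side, the copy of $z_{t,r}$ in $Z^{1-b}$ has load at least
\[
M+2^t\lfloor J/2^t\rfloor\ge J\ge8kM.
\]
On route $1-b$ she would thus pay at most $k\cdot M/(8kM)+1/8=1/4$. This move is $k$-improving, and so $s$ is not a $k$-PNE.

\emph{The size of the game.} Recall that $\delta=1/\ln k$. Both $\ln(1+k\kappa)$ and $\ln(1/q)$ equal $\delta(1+O(\delta))$. Since $g=O(\ln^2k)$, we have $k+g=k(1+O(\delta))$. Condition \eqref{eq:R} asks that $(1+k\kappa)^R$ reach a number of order $k\ln^2k$. Hence
\[
R+2=\delta^{-1}\big(\ln k+O(\ln\ln k)\big),
\]
and so
\[
\ln M=k\ln2+(R+2)(k+g)\ln(1/q)=k\big(\ln k+O(\ln\ln k)\big).
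\]
The weight ratio is $M$, and the number of players is $3+k(R+1)+kJ=O(k^2M)$. Both satisfy the claimed bound for a suitable constant $C$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Part a) follows from Theorem~\ref{thm:sens}b). We apply it with Lemma~\ref{lem:omega} if $\omega\le n$, and with Lemma~\ref{lem:n} otherwise.

For part b), let $L=\ln m$ be large and choose
\begin{equation}\label{eq:theta}
\theta=\frac{\ln L-2\ln\ln L}{L}.
\end{equation}
Then $m^\theta=L/\ln^2L$, and part a) gives
\[
\alpha^*(n,\omega)\le\frac{L}{\ln L-2\ln\ln L}+\frac{L}{\ln^2L}.
\]
Conversely, let $C\ge0$ be as in Theorem~\ref{thm:lower}, and put
\[
k=\left\lfloor\frac{L}{\ln L+C\ln\ln L}\right\rfloor .
\]
Since $k\le L$, we have $k(\ln k+C\ln\ln k)\le L$. The game of Theorem~\ref{thm:lower} then has at most $m$ players and weight ratio at most $m$. Hence $\alpha^*(n,\omega)\ge k$. Both bounds equal $(L/\ln L)\big(1+O(\ln\ln L/\ln L)\big)$. \hfill$\square$

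\subsection{The cost of the equilibria}

The \emph{social cost} of a profile is the total price of the arcs in use. Chen and Roughgarden \cite{CR} bounded the social cost of the best $\alpha$-PNE for $\alpha=\Omega(\log\omega)$. Lemma~\ref{lem:omega} gives such a bound down to the existence threshold.

\begin{corollary}\label{cor:cost}
Consider a cost sharing game with smallest weight $1$, largest weight $\omega$ and total weight $W$. For every $0<\theta<1$, it has a $(1/\theta+\omega^\theta)$-PNE whose social cost is at most $\omega^\theta(1+\theta\ln(W/\omega))$ times the minimum.
\end{corollary}

\begin{proof}
Take a minimizer of the potential in Lemma~\ref{lem:omega}. Every arc in use has its load $x$ in $[1,W]$, where
\[
1/\theta\le F(x)\le\omega^\theta\big(1/\theta+\ln(W/\omega)\big).
\]
So the potential of any profile lies between these two multiples of its social cost. Comparing the minimizer with a social optimum gives the cost bound, and Theorem~\ref{thm:sens}b) gives the approximation factor.
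\end{proof}

For large $\omega$, the choice \eqref{eq:theta} with $L=\ln\omega$ satisfies $\omega^\theta\le\ln\omega$ and $\theta\omega^\theta\le1$. So there is a $\big((1+o(1))\ln\omega/\ln\ln\omega\big)$-PNE whose social cost is at most $\ln W$ times the minimum.

\subsection{Open questions}

Theorem~\ref{thm:main} determines the leading term of $\alpha^*(n,\omega)$. Our two bounds differ in the next term.

\begin{open}\label{open:second}
What is the second-order term of $\alpha^*(n,\omega)$, and does it depend on which of $n$ and $\omega$ is smaller?
\end{open}

We have no matching lower bound for Corollary~\ref{cor:cost} in the range of factors that it newly covers.

\begin{open}\label{open:cost}
How cheap is the best $\alpha$-PNE in the worst case, for $\alpha$ between the existence threshold and $\ln\omega$?
\end{open}

\section{An application to congestion games with non-decreasing costs}\label{sec:app}

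We now consider weighted congestion games whose cost functions are arbitrary non-negative and non-decreasing functions.

\subsection{The state of the art}

For $n\ge2$, let $\Phi=\Phi_{n-1}$ be the positive root of $(x+1)^{n-1}=x^n$. Then $\Phi>1$ and
\begin{equation}\label{eq:Phi}
(1+1/\Phi)^{n-1}=\Phi .
\end{equation}
The number $\Phi_1$ is the golden ratio, and $\Phi_{n-1}\sim n/\ln n$, see \cite{CGGPW}. Christodoulou et al.\ \cite{CGGPW} proved that every $n$-player game of this class has an $n$-PNE. Their lower bound is the following example, which we include for completeness.

\begin{example}[\cite{CGGPW}]\label{ex:lower}\normalfont
Let $w_i=2^{-i}$, $c_1=1$ and $c_i=(c_1+\dots+c_{i-1})/\Phi$ for $i\ge2$. By \eqref{eq:Phi}, $c_1+\dots+c_n=\Phi$. There are resources $e_i^b$ for $i\in N$ and $b\in\{0,1\}$. Resource $e_i^b$ costs $c_i$ per unit once its load reaches a threshold, and $0$ before. The threshold is $w_1$ for $i=1$, and $w_1+w_i$ otherwise. Strategy $b$ of player $1$ is $\{e_1^b,\dots,e_n^b\}$. Strategy $b$ of player $i\ge2$ is $\{e_1^b,\dots,e_{i-1}^b,e_i^{1-b}\}$.

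Let player $1$ play $b$. If another player also plays $b$, take the first such $i\ge2$. Per unit of weight, she pays at least $c_1+\dots+c_{i-1}=\Phi c_i$, and would pay at most $c_i$ after a switch. If all others play $1-b$, then player $1$ pays $\Phi$ per unit, and would pay $1$ after a switch. So there is no $\alpha$-PNE for any $\alpha<\Phi$.
\end{example}

\subsection{The exact approximation factor}

Theorem~\ref{thm:general} shows that this example is the worst possible.

\begin{theorem}\label{thm:general}
Every weighted congestion game with $n\ge2$ players and non-decreasing costs is $\Phi_{n-1}$-close to a potential game. It therefore has a $\Phi_{n-1}$-PNE, and every sequence of $\Phi_{n-1}$-improving moves in it is finite. No smaller factor guarantees existence.
\end{theorem}

Number the players so that $w_1\ge\dots\ge w_n$, and put $\lambda_i=(1+1/\Phi)^{n-i}$. These numbers decrease with $i$, and $\lambda_1=\Phi$ by \eqref{eq:Phi}. Summing a geometric series gives
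\begin{equation}\label{eq:lambda}
\Phi\lambda_i=\lambda_1+\sum_{l>i}\lambda_l\qquad\forall i\in N.
\end{equation}
Lemma~\ref{lem:sets} turns a comparison of weights into a comparison of these numbers. Lemma~\ref{lem:step} then uses it to construct a potential for a step function.

\begin{lemma}\label{lem:sets}
If $P,Q\subseteq N$ are disjoint and $w(P)>w(Q)$, then $\Phi\lambda(P)-\lambda(Q)\ge\lambda_1$.
\end{lemma}

\begin{proof}
The set $P$ is non-empty. Let $i=\min P$. Then $Q$ has at most $|P|-1$ members with index below $i$, since otherwise $w(Q)\ge|P|\,w_i\ge w(P)$. Hence
\[
\lambda(Q)\le(|P|-1)\lambda_1+\sum_{l>i}\lambda_l .
\]
Summing \eqref{eq:lambda} over $P$ gives $\Phi\lambda(P)\ge|P|\lambda_1+\sum_{l>i}\lambda_l$. The claim follows by subtraction.
\end{proof}

\begin{lemma}\label{lem:step}
For every $T>0$ there is a set function $\psi_T$ such that, for all $i\in U\subseteq N$,
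\[
\lambda_i\,\mathbf 1[w(U)\ge T]\le\psi_T(U)-\psi_T(U\setminus\{i\})\le\Phi\lambda_i\,\mathbf 1[w(U)\ge T].
\]
\end{lemma}

\begin{proof}
Call a set \emph{light} if its weight is less than $T$, and \emph{heavy} otherwise. The empty set is light. For a light set $B$, define
\[
f_B(U)=\Phi\lambda(U\setminus B)-\lambda(B\setminus U).
\]
Put $\psi_T(U)=0$ if $U$ is light, and $\psi_T(U)=\min\{f_B(U):B\text{ light}\}$ if $U$ is heavy. Let $U'=U\setminus\{i\}$. There are three cases.

If $U$ is light, then so is $U'$, and all terms are $0$.

If $U$ and $U'$ are both heavy, then $f_B(U)-f_B(U')$ equals $\lambda_i$ for $i\in B$ and $\Phi\lambda_i$ for $i\notin B$. So the two minima differ by an amount in $[\lambda_i,\Phi\lambda_i]$.

If $U$ is heavy and $U'$ is light, then $\psi_T(U')=0$ and $\psi_T(U)\le f_{U'}(U)=\Phi\lambda_i$. Every light set $B$ satisfies $w(U\setminus B)>w(B\setminus U)$. So Lemma~\ref{lem:sets} gives $f_B(U)\ge\lambda_1\ge\lambda_i$, and hence $\psi_T(U)\ge\lambda_i$.
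\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\mathcal T$ be the finite set of weights of non-empty subsets of $N$. Since $\tau_a$ is non-negative and non-decreasing, there are $\mu_{a,T}\ge0$ with
\[
\tau_a(x)=\sum_{T\in\mathcal T}\mu_{a,T}\,\mathbf 1[x\ge T]\qquad\forall x\in\mathcal T .
\]
Put $\phi_a=\sum_{T\in\mathcal T}\mu_{a,T}\psi_T$. Lemma~\ref{lem:step} gives
\[
\lambda_i\tau_a(w(U))\le\phi_a(U)-\phi_a(U\setminus\{i\})\le\Phi\lambda_i\tau_a(w(U)).
\]
This is \eqref{eq:close} with $\beta=\Phi$ and the multipliers $\lambda_i/w_i$. Theorem~\ref{thm:sens}b) now gives existence and termination, and Example~\ref{ex:lower} shows that the factor is optimal.
\end{proof}

\section{Summary and future work}\label{sec:sum}

We have determined how far the equilibrium condition must be relaxed in two classes of weighted games. For network design, the factor is $(1+o(1))\ln m/\ln\ln m$, where $m$ is the smaller of the number of players and the weight ratio. For $n$ players with non-decreasing costs, it is exactly $\Phi_{n-1}$.

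Both upper bounds come from estimating the distance to a potential game. The lower bounds show that this method loses nothing in the worst case, asymptotically in the first class and exactly in the second. Moreover, the same factors guarantee that all sequences of improving moves terminate.

Our proofs give no polynomial bound on the length of these sequences, so the efficient computation of such equilibria is a natural next problem. Open Questions~\ref{open:second} and~\ref{open:cost} ask for finer information on the factor and on the social cost.

\begin{thebibliography}{99}

\bibitem{ADK} E.~Anshelevich, A.~Dasgupta, J.~Kleinberg, \'E.~Tardos, T.~Wexler and T.~Roughgarden. The price of stability for network design with fair cost allocation. \emph{SIAM Journal on Computing} 38(4):1602--1623, 2008.

\bibitem{COP} O.~Candogan, A.~Ozdaglar and P.~A.~Parrilo. Near-potential games: geometry and dynamics. \emph{ACM Transactions on Economics and Computation} 1(2), 2013.

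\bibitem{CF} I.~Caragiannis and A.~Fanelli. On approximate pure Nash equilibria in weighted congestion games with polynomial latencies. \emph{ICALP}, 2019. arXiv:1902.07173.

\bibitem{CR} H.-L.~Chen and T.~Roughgarden. Network design with weighted players. \emph{Theory of Computing Systems} 45:302--324, 2009. Preliminary version in \emph{SPAA}, 2006.

\bibitem{CGGPW} G.~Christodoulou, M.~Gairing, Y.~Giannakopoulos, D.~Po\c{c}as and C.~Waldmann. Existence and complexity of approximate equilibria in weighted congestion games. \emph{Mathematics of Operations Research} 48, 2023. arXiv:2002.07466.

\bibitem{EFO} M.~Englert, T.~Franke and L.~Olbrich. Sensitivity of Wardrop equilibria. \emph{Theory of Computing Systems} 47, 2010.

\bibitem{GP} Y.~Giannakopoulos and D.~Po\c{c}as. A unifying approximate potential for weighted congestion games. \emph{SAGT}, 2020. Full version: arXiv:2005.10101.

\bibitem{HKS} C.~Hansknecht, M.~Klimm and A.~Skopalik. Approximate pure Nash equilibria in weighted congestion games. \emph{APPROX}, pages 242--257, 2014.

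\bibitem{HK} T.~Harks and M.~Klimm. On the existence of pure Nash equilibria in weighted congestion games. \emph{Mathematics of Operations Research} 37(3), 2012.

\bibitem{KR} K.~Kollias and T.~Roughgarden. Restoring pure equilibria to weighted congestion games. \emph{ACM Transactions on Economics and Computation} 3(4), 2015.

\bibitem{MS} D.~Monderer and L.~S.~Shapley. Potential games. \emph{Games and Economic Behavior} 14(1):124--143, 1996.

\bibitem{Ros} R.~W.~Rosenthal. A class of games possessing pure-strategy Nash equilibria. \emph{International Journal of Game Theory} 2(1):65--67, 1973.

\bibitem{WM} Z.~Wu and R.~H.~M\"ohring. A sensitivity analysis of the price of anarchy in nonatomic congestion games. \emph{Mathematics of Operations Research} 48, 2023. Preprint on arXiv, July 2020.

\end{thebibliography}

\end{document}
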